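\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LSHOM}{\textsc{LSHom}}
\newcommand{\LBHOM}{\textsc{LBHom}}
\newcommand{\RA}{\textsc{Role Assignment}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vn}{\mathbf{n}}

\title{A Short Proof of Fixed-Parameter Tractability for\\ Locally Surjective and Locally Bijective Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problems \LSHOM{} and \LBHOM{} ask for a map from a guest graph $G$ to a host graph $H$ that sends the neighbourhood of each vertex onto, respectively bijectively onto, the neighbourhood of its image. Bulteau, Dabrowski, K\"ohler, Ordyniak and Paulusma proved that both are fixed-parameter tractable when parameterized by the fracture number of $G$. We give a short proof of this theorem that relies on no outside result. We use the symmetries of $H$ to fix the map on a whole deletion set of $G$. What remains is a single packing problem, the same for both variants, whose pieces have bounded size. The argument also gives their theorem on \RA{}.
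\end{abstract}

\section{Introduction}\label{s-intro}

Let $G$ and $H$ be graphs, called the \emph{guest} and the \emph{host}. A map $\phi:V(G)\to V(H)$ is a \emph{homomorphism} if it sends edges to edges, that is, if $\phi(N_G(v))\subseteq N_H(\phi(v))$ for every vertex $v$ of $G$.

\medskip\noindent
{\bf Locally constrained homomorphisms.}
A homomorphism is \emph{locally surjective} if all these inclusions are equalities. It is \emph{locally bijective} if it is in addition injective on every neighbourhood. Given $G$ and $H$, the problems \LSHOM{} and \LBHOM{} ask whether a homomorphism of the first or of the second kind exists; see~\cite{FK08} for a survey. Chaplick et al.~\cite{CFHPT15} showed that both are \NP-complete for guests of bounded path-width, and polynomial-time solvable for guests of bounded treewidth and bounded degree. Bulteau et al.~\cite{BDKOP} extended the hardness to guests of bounded tree-depth.

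\medskip\noindent
{\bf An Application.}
In the study of social networks~\cite{EB91}, an \emph{$h$-role assignment} of $G$ is a map from $V(G)$ onto a set of $h$ roles such that vertices with the same role see the same set of roles in their neighbourhoods. Join two roles whenever some edge of $G$ has ends with these roles. This shows that an $h$-role assignment is the same thing as a locally surjective homomorphism from $G$ onto some $h$-vertex graph, possibly with loops. The input to \RA{} is $G$ and $h$, and the question is whether such a map exists.

\medskip\noindent
{\bf Our Focus.}
A set $D\subseteq V(G)$ is a \emph{$c$-deletion set} if no component of $G\setminus D$ has more than $c$ vertices. The \emph{fracture number}~\cite{DEGKO17} of $G$ is the least $k$ for which $G$ has a $k$-deletion set of size at most $k$. The main theorem of~\cite{BDKOP} states that \LSHOM{} and \LBHOM{} are fixed-parameter tractable (fpt) for this parameter. We know of no other proof of it, and our aim is to give a simpler one. All comparisons below refer to the arXiv version of~\cite{BDKOP}.

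\medskip\noindent
{\bf Our Results.}
We prove that \LSHOM{} and \LBHOM{} are fpt parameterized by $k+c$ if the guest has a $c$-deletion set of size at most $k$ (Theorem~\ref{t-main}), and that the same holds for \RA{} (Theorem~\ref{t-role}). The graphs need not be connected. Both statements are due to Bulteau et al.; our contribution is the proof.

\medskip\noindent
{\bf Techniques.}
Let $D$ be the deletion set of $G$ and let $X$ be the set of high-degree vertices of $H$. The proof in~\cite{BDKOP} fixes the homomorphism $\phi$ only on $\phi^{-1}(X)$. This can be a proper subset of $D$, so removing it can leave arbitrarily large components. To handle them, that proof introduces extended deletion sets, adapts the dynamic programme of~\cite{CFHPT15}, and calls the isomorphism test for graphs of bounded treewidth~\cite{LPPS17}. It then builds two integer linear programs (ILPs) from three families of partial mappings, and solves them by Lenstra's algorithm~\cite{Le83}. We make three changes.
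\begin{enumerate}
\item We fix $\phi$ on all of $D$. Up to automorphisms of $H$ there are only boundedly many ways to do so. Large components then never arise, and every local question is answered by exhaustive search.
\item A locally bijective homomorphism is just a locally surjective one that preserves degrees. So we only have to hit each required vertex, and never have to check that it is hit just once. One lemma and one ILP serve both problems.
\item We bound the components of $H\setminus X$ by noting that they have small degree and no long paths. The bound is weaker than the one in~\cite{BDKOP}, but this affects only the dependence of the running time on the parameter.
\end{enumerate}
Our ILP has boundedly many constraints and bounded coefficients, so a breadth-first search solves it.

From~\cite{BDKOP} we keep the set $X$, the choice of one witness for each neighbour that a vertex of $D$ has to see, and the plan of counting groups of components by an ILP. Guessing components by type and counting multisets of types also appear in earlier algorithms for vertex integrity, notably the one of Bodlaender et al.~\cite{BHKKOOZ20} for \textsc{Subgraph Isomorphism}; see also~\cite{GHKKO22}. The second change is the elementary case of a theorem of Kristiansen and Telle~\cite{KT00} on degree refinements, and the lifting of paths behind the third is a standard device for graph coverings.

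\section{Preliminaries}\label{s-pre}

Graphs are finite and have no multiple edges. The host may have loops, but the guest may not. A vertex with a loop is its own neighbour, and $\deg_H(y)=|N_H(y)|$. We identify a component with its vertex set. A quantity is \emph{bounded} if it is at most a computable function of $k+c$. By \emph{fpt-time} we mean a bounded factor times a fixed polynomial in the input size.

\subsection{Deletion Sets and Types}

Throughout, $D$ is a $c$-deletion set of $G$ of size at most $k$, and
\[
p=(k+1)(c+1),\qquad s=p^p.
\]
Such a set $D$ is found in fpt-time by the usual branching to depth $k$: while a connected set of $c+1$ vertices remains, try deleting each of them.

Let $Z$ be an $s$-deletion set of size at most $k$ in a graph $F$. Components $A$ and $A'$ of $F\setminus Z$ have the same \emph{type} if some isomorphism from $F[Z\cup A]$ to $F[Z\cup A']$ fixes $Z$ pointwise. There are at most $s2^{s(k+s)}$ types, and we can sort the components into types in fpt-time by trying all bijections. Since there are no edges between different components, these isomorphisms can be combined.

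\begin{observation}\label{o-types}
Every permutation of the components of $F\setminus Z$ that preserves types is induced by an automorphism of $F$ that fixes $Z$ pointwise.
\end{observation}

\subsection{Locally Constrained Homomorphisms}

We treat both problems at once. A map $\phi$ into $V(H)$, defined at least on $v\in V(G)$ and its neighbours, is \emph{correct at $v$} if
\[
\phi(N_G(v))=N_H(\phi(v))\quad\text{and, in the case of \LBHOM{},}\quad \deg_G(v)=\deg_H(\phi(v)).
\]
A \emph{solution} is a map $V(G)\to V(H)$ that is correct at every vertex. A surjection between finite sets is a bijection exactly when the sets have equal size. Hence the solutions are precisely the homomorphisms that the respective problem asks for.

Solutions \emph{lift paths}. If $y_1\dots y_\ell$ is a path in $H$ and $\phi(v_1)=y_1$, then we can successively choose a neighbour $v_{i+1}$ of $v_i$ with $\phi(v_{i+1})=y_{i+1}$. The vertices $v_i$ have distinct images, so they form a path in $G$. In particular, if $G$ is non-empty and $H$ is connected, then every solution is onto $H$.

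\begin{lemma}\label{l-host}
Let $\phi$ be a solution that is onto $H$, and let $X=\{y\in V(H):\deg_H(y)\geq p\}$. Then $\phi^{-1}(X)\subseteq D$, and $X$ is an $s$-deletion set of $H$ of size at most $k$.
\end{lemma}

\begin{proof}
If $v\notin D$, then $\deg_H(\phi(v))\leq\deg_G(v)<k+c<p$. Thus $\phi^{-1}(X)\subseteq D$, and $|X|\leq k$ because $\phi$ is onto. The set $D$ cuts any path of $G$ into at most $k+1$ pieces, so the path has at most $k+(k+1)c<p$ vertices. By lifting, the same holds for paths of $H$. A component of $H\setminus X$ therefore has maximum degree and diameter less than $p$, and so has at most $\sum_{i<p}(p-1)^i\leq s$ vertices.
\end{proof}

\subsection{Integer Linear Programming}

The next lemma is a special case of Lenstra's theorem~\cite{Le83}. We include the classical proof that reads a solution digit by digit~\cite{BC96,WB95}, to show that nothing deeper is needed.

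\begin{lemma}\label{l-ilp}
Suppose that a system of linear equations and inequalities with integer data has boundedly many variables and constraints, and that its coefficients, apart from the right-hand sides, are bounded in absolute value. Then we can decide in fpt-time whether it has a solution in non-negative integers.
\end{lemma}

\begin{proof}
After adding slack variables, the system is $Ax=b$, where $A$ has $t$ rows, $m$ columns and entries of absolute value at most $\Delta$. Consider the digraph on $\Z^t$ with an arc from $u$ to $(u-Az)/2$ for each $z\in\{0,1\}^m$ for which this vector is integral. The choices $z_0,\dots,z_{\ell-1}$ give a walk from $b$ to $0$ exactly when $b=A\sum_j2^jz_j$. So the system is solvable in $\N^m$ if and only if $0$ is reachable from $b$. By induction on $j$, any vertex reached in $j$ steps is within distance $m\Delta$ of $b/2^j$ in the maximum norm. Hence only $O((2m\Delta+3)^t\log(\|b\|_\infty+2))$ vertices are reachable, and breadth-first search finds them all.
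\end{proof}

\section{Our Algorithm}\label{s-algo}

In this section, $X$ is any $s$-deletion set of $H$ of size at most $k$. We say that a map $\psi:D\to V(H)$ \emph{extends} if there is a solution $\phi$ with $\phi|_D=\psi$ and $\phi^{-1}(X)\subseteq D$. In Section~\ref{ss-partial} we show that only boundedly many maps $\psi$ have to be tried. In Section~\ref{ss-pack} we characterise the maps that extend, and in Section~\ref{ss-ilp} we test this characterisation.

\subsection{Partial Homomorphisms for the Deletion Set}\label{ss-partial}

\begin{lemma}\label{l-guess}
We can compute in fpt-time a set $W\subseteq V(H)$ of bounded size such that, if there is a solution, then there is one that maps $D$ into $W$.
\end{lemma}

\begin{proof}
Let $W$ consist of $X$ and of $k$ components of $H\setminus X$ of each type, or all components of that type if there are fewer than $k$. If $\phi$ is a solution, then $\phi(D)$ meets at most $k$ components of $H\setminus X$. By Observation~\ref{o-types}, some automorphism $\alpha$ of $H$ moves $\phi(D)$ into $W$. The map $\alpha\circ\phi$ is again a solution.
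\end{proof}

\subsection{Packing Formulation}\label{ss-pack}

Fix $\psi:D\to V(H)$. From now on, $C$ denotes a component of $G\setminus D$ and $B$ a component of $H\setminus X$.

A \emph{placement} of $C$ is a map $f:C\to V(H)\setminus X$ such that $\psi\cup f$ is correct at every vertex of $C$. As $C$ is connected and $f$ preserves its edges, the image of $f$ lies in a single component $B$, and we call $f$ a placement \emph{into $B$}.

Placements take care of the vertices outside $D$. To record what the vertices of $D$ still need, we call a pair $(d,y)$ a \emph{demand at $y$} if
\[
d\in D\quad\text{and}\quad y\in N_H(\psi(d))\setminus\psi(N_G(d)\cap D).
\]
A placement \emph{meets} this demand if it maps some neighbour of $d$ to $y$. There are at most $ks$ demands at the vertices of any component $B$. A \emph{team for $B$} is a possibly empty set of at most $ks$ components of $G\setminus D$ that can be given one placement into $B$ each, so that together they meet all demands at the vertices of $B$.

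Finally, $\psi$ is \emph{admissible} if the following three conditions hold.
\begin{description}
\item[(A1)] The map $\psi$ is a homomorphism from $G[D]$ to $H$. In the case of \LBHOM{}, it also satisfies $\deg_G(d)=\deg_H(\psi(d))$ for all $d\in D$.
\item[(A2)] Every component of $G\setminus D$ has a placement.
\item[(A3)] There is no demand at a vertex of $X$.
\end{description}

\begin{lemma}\label{l-teams}
The map $\psi$ extends if and only if it is admissible and the components of $H\setminus X$ can be given pairwise disjoint teams.
\end{lemma}

\begin{proof}
Suppose that $\psi$ extends to $\phi$. Then (A1) holds, and each restriction $\phi|_C$ is a placement, which gives (A2). As $\phi$ is correct on $D$, every demand is met by one of these placements, which gives (A3). For each demand, select one component $C$ such that $\phi|_C$ meets it. The components selected for the demands at the vertices of $B$ are mapped into $B$, so they form a team for $B$. Teams for different components $B$ are disjoint, since $\phi$ maps each $C$ into only one of them.

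Conversely, suppose that $\psi$ is admissible and that disjoint teams are given. Place the members of each team so that they meet its demands, and use (A2) to give every other component an arbitrary placement. Together with $\psi$ this defines a map $\phi$ with $\phi^{-1}(X)\subseteq D$ that is correct at every vertex outside $D$. Let $d\in D$. Each neighbour $v$ of $d$ is mapped into $N_H(\psi(d))$: by (A1) if $v\in D$, and by correctness at $v$ otherwise. Now let $y\in N_H(\psi(d))$. Either $y$ is the image of a neighbour of $d$ in $D$, or $(d,y)$ is a demand. In the latter case $y$ lies in some component $B$ by (A3), and the team for $B$ meets the demand. Hence $\phi(N_G(d))=N_H(\phi(d))$. The degree condition at $d$, if required, is part of (A1). So $\phi$ is a solution.
\end{proof}

\subsection{Constructing and Solving the ILP}\label{ss-ilp}

\begin{lemma}\label{l-extend}
We can decide in fpt-time whether $\psi$ extends.
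\end{lemma}

\begin{proof}
We apply Lemma~\ref{l-teams}. Conditions (A1) and (A3) are checked directly. For (A2) we try, for all $C$ and $B$, the at most $s^c$ maps from $C$ to $B$. It remains to look for disjoint teams.

The \emph{profile} of a set of components of $G\setminus D$ is the vector that counts its members of each type. Let $\vn$ be the profile of the set of all components. Let $P$ be the set of non-negative integer vectors, indexed by the types, whose entries sum to at most $ks$. The size of $P$ is bounded.

By Observation~\ref{o-types}, any two sets with the same profile are related by an automorphism of $G$ that fixes $D$ pointwise. Such an automorphism turns a placement into a placement that has the same image and meets the same demands. So whether a set is a team for $B$ depends only on its profile. We can therefore compute the set $P_B\subseteq P$ of profiles of teams for $B$: for each $\va\in P$ with $\va\leq\vn$, take one set with profile $\va$ and try the at most $s^{cks}$ maps from its vertices to $B$. Moreover, disjoint teams exist if and only if
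\begin{equation}\label{e-choice}
\text{we can choose $\va_B\in P_B$ for every $B$ so that }\textstyle\sum_B\va_B\leq\vn.
\end{equation}

For $Q\subseteq P$, let $m_Q$ be the number of components $B$ with $P_B=Q$. For $\va\in Q$, let the variable $x_{Q,\va}$ count how many of them choose $\va$. Then~\eqref{e-choice} says that the system
\[
\sum_{\va\in Q}x_{Q,\va}=m_Q\quad\text{for all }Q\subseteq P,
\qquad\qquad
\sum_{Q\subseteq P}\sum_{\va\in Q}x_{Q,\va}\,\va\leq\vn
\]
has a solution in non-negative integers. Lemma~\ref{l-ilp} decides this in fpt-time.
\end{proof}

\section{Applications of Our Algorithm}\label{s-appl}

We can now prove the main theorem. The statement for the fracture number follows by trying $k=c=1,2,\dots$ until a deletion set is found.

\begin{theorem}\label{t-main}
On guest graphs that have a $c$-deletion set of size at most $k$, the problems \LSHOM{} and \LBHOM{} are fpt parameterized by $k+c$.
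\end{theorem}

\begin{proof}
A solution exists if and only if each component of $G$ has a solution to some component of $H$, and the components of $G$ inherit the hypothesis. So we may assume that $G$ and $H$ are non-empty and connected. Then every solution is onto $H$.

Compute $D$, and let $X$ be the set of vertices of degree at least $p$ in $H$. By Lemma~\ref{l-host}, we may reject unless $X$ is an $s$-deletion set of size at most $k$. Compute $W$ by Lemma~\ref{l-guess}. Use Lemma~\ref{l-extend} to test each of the boundedly many maps $\psi:D\to W$, and accept if one of them extends. If we accept, then there is a solution. Conversely, if there is a solution, then there is a solution $\phi$ with $\phi(D)\subseteq W$. It satisfies $\phi^{-1}(X)\subseteq D$ by Lemma~\ref{l-host}, so $\phi|_D$ extends and we accept.
\end{proof}

For \RA{} the host is unknown. We enumerate it up to the multiplicities of its types and let the ILP choose these.

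\begin{theorem}\label{t-role}
On graphs that have a $c$-deletion set of size at most $k$, \RA{} is fpt parameterized by $k+c$.
\end{theorem}

\begin{proof}
We look for a solution, in the sense of \LSHOM{}, onto some graph $H$ with $h$ vertices. To force it to be onto, we add a demand $(*,y)$ at each $y\in V(H)\setminus\psi(D)$, which is met by every placement whose image contains $y$. We also raise the limit on the size of a team from $ks$ to $(k+1)s$. The proof of Lemma~\ref{l-teams} then characterises the maps $\psi$ that extend to a solution onto $H$, and disjoint teams still exist exactly when~\eqref{e-choice} holds.

By Lemma~\ref{l-host}, we may restrict attention to triples $(H,X,\psi)$ in which $X$ is an $s$-deletion set of $H$ of size at most $k$ and $\psi$ extends to a solution onto $H$. Call a component of $H\setminus X$ \emph{free} if it is disjoint from $\psi(D)$. At most $k$ components are not free, so deleting all but one free component of each type leaves a graph $H_0$ of bounded size. We enumerate all triples $(H_0,X,\psi)$ within this size bound. For each, we consider the graphs $H$ obtained from $H_0$ by adding copies of free components, attached to $X$ in the same way as the originals.

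A vertex in a copy of $B$ has all its neighbours in that copy or in $X$, and no vertex of $\psi(D)$ is copied. Hence the placements into a copy, and the demands at its vertices, correspond exactly to those for $B$ in $H_0$. The demands at $X$ do not change. So $\psi$ is admissible for $H$ if and only if it is admissible for $H_0$, and all copies of $B$ have the same set $P_B$ of team profiles. We test admissibility and compute the sets $P_B$ in $H_0$, as in the proof of Lemma~\ref{l-extend}.

For each component $B$ of $H_0\setminus X$ and each $\va\in P_B$, let $x_{B,\va}$ count the copies of $B$, including $B$ itself, that choose $\va$. For admissible $\psi$, a suitable $H$ with $h$ vertices exists if and only if the system
\begin{gather*}
\sum_{\va\in P_B}x_{B,\va}\geq 1\quad\text{for all $B$, with equality if $B$ is not free},\\
\sum_{B,\va}x_{B,\va}\,\va\leq\vn,\qquad\qquad |X|+\sum_{B,\va}|B|\,x_{B,\va}=h
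\end{gather*}
has a solution in non-negative integers. Lemma~\ref{l-ilp} decides this in fpt-time.
\end{proof}

\section{Conclusions}\label{s-con}

Once the map is fixed on a whole deletion set, \LSHOM{} and \LBHOM{} both amount to giving each small component of the host its own team of small components of the guest. This yields the three fixed-parameter tractability results of~\cite{BDKOP} by elementary means. We have not tried to optimise the dependence on $k+c$, and it would be interesting to determine the best possible one.

\end{document}
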